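\documentclass[11pt]{amsart}
\usepackage{amssymb,array}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\FF}{\mathbb F}
\newcommand{\Sph}{\mathbb S^2}\newcommand{\Tor}{\mathbb T^2}\newcommand{\Proj}{\mathbb P^2}
\newcommand{\Moeb}{\mathbb M^2}\newcommand{\Kl}{\mathbb K^2}
\newcommand{\Sym}{\mathfrak S}\newcommand{\Lie}{\mathcal L}\newcommand{\LCS}{\varGamma}
\newcommand{\B}{\mathbf B}\newcommand{\PB}{\mathbf P}\newcommand{\F}{\mathbf F}
\newcommand{\vB}{\mathbf{vB}}\newcommand{\vP}{\mathbf{vP}}
\newcommand{\wB}{\mathbf{wB}}\newcommand{\wP}{\mathbf{wP}}
\newcommand{\exwB}{\widetilde{\mathbf w}\mathbf B}
\newcommand{\g}{\mathfrak g}\newcommand{\ab}{\mathrm{ab}}
\newcommand{\case}[1]{\smallskip\noindent\underline{#1}}
\DeclareMathOperator{\fix}{fix}\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}

\newtheorem{mainthm}{Theorem}\renewcommand{\themainthm}{\Alph{mainthm}}
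\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The lower central series between pure and full braid groups]{Stopping, Periodicity and Exponential Growth:\\ The Lower Central Series Between Pure and Full Braid Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Darn\'e, Palmer and Souli\'e studied when the lower central series stops for partitioned classical, surface, virtual and welded braid groups. We treat every subgroup lying between the pure group and the full group, in all of these families, and we also describe the series when it does not stop. Exactly three behaviours occur: the series stops, or its quotients are eventually finite and periodic, or they grow exponentially. Each behaviour is characterised by an explicit condition on a finite permutation group. Except on the sphere and the projective plane, we also find where the series stops. Our classification corrects the earlier one for extended welded braids with a block of three strands. We prove along the way that the lower central quotients of any $p$-adic analytic pro-$p$ group are eventually periodic.
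\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The \emph{lower central series} (LCS) $G=\LCS_1(G)\supseteq\LCS_2(G)\supseteq\cdots$ records all the nilpotent quotients of a group $G$. The groups $\Lie_k(G)=\LCS_k(G)/\LCS_{k+1}(G)$ may vanish from some point on, as for the braid group $\B_n$. They may repeat for ever, as for the infinite dihedral group. They may also grow quickly, as for the free group $\F_2$ or the pure braid group $\PB_3$. We show that, for a large class of groups related to braids, nothing else can happen.

\begin{definition}
The LCS of $G$ \emph{stops} if $\Lie_k(G)=0$ for some $k$; the least such $k$ is denoted by $\ell(G)$. It is \emph{periodic} if it does not stop and there is $e\geq1$ such that $\Lie_k(G)$ is finite and isomorphic to $\Lie_{k+e}(G)$ for all large $k$. It is \emph{exponential} if there is $c>1$ such that $\Lie_k(G)$ needs at least $c^k$ generators for all large $k$.
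\end{definition}

\subsection*{Intermediate braid groups.}
Each of the following groups has a canonical projection $\pi$ onto a finite group acting on the set $X=\{1,\dots,n\}$ of strands:
\begin{itemize}
\item the braid group $\B_n(S)$ of a connected surface $S$ of finite type, onto $\Sym_n$;
\item the virtual braid group $\vB_n$, onto $\Sym_n$;
\item the group of motions of $n_P$ points and $n_C$ unknotted, unlinked, unoriented circles in $3$-space, onto $\Sym_{n_P}\times W_{n_C}$, where $W_m=(\Z/2)\wr\Sym_m$ and $n=n_P+n_C$.
\end{itemize}
For \emph{any} subgroup $H$ of the target, we call $\pi^{-1}(H)$ an \emph{intermediate group}. We denote it by $\B_H(S)$, $\vB_H$ or $\wB_H$, and simply by $\B_H$ when $S$ is the disc. Taking for $H$ a product of groups $\Sym_m$ and $W_m$ gives the partitioned classical, surface, virtual, welded, extended welded and tripartite braid groups of Darn\'e, Palmer and Souli\'e \cite{DPS}.

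\subsection*{Methods.}
We work one prime at a time. Let $N=O^p(H)$ be the subgroup of $H$ generated by the elements of order prime to $p$. Then $\pi^{-1}(N)$ has $p$-power index in $\pi^{-1}(H)$. At the prime $p$, its Lie ring is generated by pure braids, identified along the orbits of $N$. We apply the disjoint support argument of \cite{DPS} to this Lie ring, and we list all the ways in which it can fail. Nearly every failure produces a free quotient, hence exponential growth. In the other cases the pro-$p$ completion is analytic, and we prove that the LCS of such a group stops or is periodic. A comparison of first Betti numbers decides between the two.

\subsection*{Results.}
Let $G=\pi^{-1}(H)$ be an intermediate group in any of the three families.

\begin{mainthm}\label{A}
The LCS of $G$ stops, is periodic, or is exponential. It is exponential if and only if the condition in Table~\ref{T2} holds for some prime $p$.
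\end{mainthm}

\begin{mainthm}\label{B}
The LCS of $G$ stops if and only if the condition in Table~\ref{T1} holds. In that case $\pi$ induces isomorphisms $\Lie_k(G)\cong\Lie_k(H)$ in the range shown in the table.
\end{mainthm}

For instance, the LCS of $\B_H$ stops exactly when $H$ fixes at most two strands and the stabiliser of each pair of strands surjects onto $H^\ab$. For $n\geq2$ we then have $\ell(\B_H)=\max(2,\ell(H))$, and every integer $\geq2$ occurs (Example~\ref{examples}). For arbitrary $H$, we also compute all the groups $\Lie_k(\B_H)$ away from the primes dividing $|H^\ab|$ (Theorem~\ref{formula}).

For partitioned groups, Theorem~\ref{A} splits the non-stopping cases of \cite{DPS} into two classes. The family $\B_{2,m}(\Proj)$, $m\geq3$, left undecided there, is among the periodic ones. Theorem~\ref{B} disagrees with the tables of \cite{DPS} for blocks of three unoriented circles: the LCS of the extended welded braid group $\exwB_3$ does stop, at $\LCS_3$. Corollary~\ref{tripartite} gives the corrected statement, and Remark~\ref{correction} checks it directly.

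Two questions are not settled here. On the sphere and the projective plane, we decide whether the LCS stops but give no closed formula for where. In the exponential case, we do not compute the exact growth rate.

Besides \cite{DPS}, the closest earlier work is the following:
\begin{itemize}
\item The case $H=\Sym_n$ was studied by Gorin and Lin \cite{GL} for the disc, by Bellingeri, Gervais and Guaschi \cite{BGG} and by Guaschi and de Miranda e Pereiro \cite{GP} for surfaces, and by Bardakov and Bellingeri \cite{BB} for virtual braids.
\item The case $H=1$ of Theorem~\ref{formula} is due to Kohno \cite{Kohno} and to Falk and Randell \cite{FR}.
\item The maps onto free groups that we use for classical and welded braids are equivariant forms of those behind the resonance varieties computed in \cite{CS} and \cite{Cohen}.
\item Periodicity is known for augmentation quotients of finite groups \cite{BG} and for just infinite analytic groups \cite{KLP}. De las Heras, Klopsch and Thillaisundaram \cite{HKT} describe the lower $p$-series of any analytic pro-$p$ group up to a bounded error. Our appendix adapts their stratification to the LCS and then deduces exact periodicity.
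\end{itemize}

\subsection*{Notation in the tables.}
We write $N=O^p(H)$, and $\fix(L)$ for the number of strands fixed by a group $L$. A subgroup of $H$ is \emph{full} if it surjects onto $H^\ab$. We say that \emph{strands}, \emph{pairs} or \emph{ordered pairs are full} if the stabiliser in $H$ of every strand, every two-element subset of $X$, or every ordered pair of distinct strands is full.

Boundary components are treated as punctures, so the disc is the sphere $\Sph$ with one puncture. The torus, M\"obius strip, Klein bottle and projective plane are $\Tor$, $\Moeb$, $\Kl$ and $\Proj$. When $S$ is the sphere minus a finite set $E$, we let $H$ act trivially on $E$. A \emph{Klein set} for $N$ is then an $N$-stable four-element subset of $X\sqcup E$, not contained in $E$, on which each element of $N$ acts trivially or as a double transposition. We write $\delta(L)$ for the number of orbits of $L$ on pairs minus its number of orbits on strands.

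For welded braids, an \emph{arc} is an ordered pair $(i,j)$ of distinct strands such that $j$ is a circle. A group \emph{reverses} this arc if one of its elements fixes $i$ and $j$ and changes the orientation of $j$.

\begin{table}[ht]
\centering\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{3.3cm}|p{8.4cm}|c|}\hline
Family & The LCS stops if and only if & Range\\\hline\hline
$\B_H$ & pairs are full and $\fix(H)\leq2$ & $k\geq2$\\\hline
$\Sph$ minus $m\geq2$ points & strands and pairs are full, and $\fix(H)<\max(1,4-m)$ & $k\geq2$\\\hline
$\Sph$ & $n\leq2$, or for every $p$: $N$ has no Klein set and $\delta(N)=\delta(H)$ & --\\\hline
$\Tor$ & strands are full and $\fix(H)\leq1$ & $k\geq3$\\\hline
$\Proj$ & $O^2(H)$ fixes no strand, or has at most two orbits & --\\\hline
All other surfaces & strands are full and $\fix(H)=0$; or $S=\Moeb$ and $n=1$ & $k\geq3$\\\hline
$\vB_H$, $\wB_H$, $H\leq\Sym_n$ (no points) & ordered pairs are full and $\fix(H)\leq1$ & $k\geq2$\\\hline
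$\wB_H$, any $H$ & $H$ fixes at most one circle together with its orientation, and each arc is either reversed by $O^2(H)$, or is not reversed by $H$ and has full stabiliser & see Thm.~\ref{welded}\\\hline
\end{tabular}
\medskip\caption{The cases in which the LCS stops.}\label{T1}
\end{table}

\begin{table}[ht]
\centering\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{3.3cm}|p{10.8cm}|}\hline
Family & Condition on $N=O^p(H)$\\\hline\hline
$\Sph$ minus $m\geq0$ points & $N$ has a Klein set\\\hline
$\Tor$ & $\fix(N)\geq2$\\\hline
$\Moeb$, $\Kl$ & $p=2$ and $\fix(N)\geq2$\\\hline
$\Proj$ & $p=2$ and $\fix(N)\geq3$\\\hline
All other surfaces & $\fix(N)\geq1$\\\hline
$\vB_H$ & (V1) $\fix(N)\geq2$; or\newline
(V2) $N$ acts through a cyclic group on an orbit of size $3$ or $4$; or\newline
(V3) $N$ has an orbit $\{i,j\}$ of size $2$, and the stabiliser in $N$ of some third strand fixes $i$\\\hline
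$\wB_H$ & (W1) $N$ fixes two circles together with their orientations; or\newline
(W2) $N$ preserves a set of three circles and acts on it, signs included, through a group of order $2$ exchanging two circles and reversing the third\\\hline
\end{tabular}
\medskip\caption{The cases in which the LCS is exponential.}\label{T2}
\end{table}

\section{General recollections}

Here $G$ is a finitely generated group, $p$ is a prime and $\widehat G$ is the pro-$p$ completion of $G$. Subgroups of pro-$p$ groups are closed.

\subsection{Lie rings and completions}
We use the following standard facts; see \cite{DDMS} and \cite[Chapters~1--2]{DPS}.
\begin{itemize}
\item The Lie ring $\Lie(G)=\bigoplus\Lie_k(G)$ is generated in degree one, and $\Lie(\widehat G)\cong\Lie(G)\otimes\Z_p$. So $\Lie(G)\cong\Lie(G/R)$ if the normal subgroup $R$ dies in $\widehat G$ for every $p$.
\item If $\Lie_k(\widehat G)=0$, then $\LCS_k(\widehat G)=1$.
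\item Completion is right exact. If $K$ is normal of $p$-power index in $G$, then $\widehat K$ is an open subgroup of $\widehat G$, with quotient $G/K$.
\item A pro-$p$ group is $p$-adic analytic if and only if it has finite rank. This class is closed under quotients and extensions, and contains the finitely generated nilpotent pro-$p$ groups.
\end{itemize}

\subsection{Normal subgroups of finite index}
If $K$ is normal of finite index in $G$, then $H_1(G;\Q)$ is the space of coinvariants $H_1(K;\Q)_{G/K}$. We write $b_1$ for the first Betti number.

\begin{lemma}\label{betti}
Let $K$ be normal of $p$-power index in $G$. If $\widehat G$ is nilpotent, then $b_1(K)=b_1(G)$. The converse holds when $\widehat K$ is nilpotent.
\end{lemma}

\begin{proof}
Put $Q=G/K$ and $A=K^\ab\otimes\Z_p$. The equality $b_1(K)=b_1(G)$ means that $Q$ acts trivially on $A\otimes\Q$. If $\widehat G$ is nilpotent, this action is unipotent, hence trivial since $Q$ is finite. Conversely, if it is trivial, then $[Q,A]$ is a finite $p$-group, on which the $p$-group $Q$ acts nilpotently. So $\widehat G/\LCS_2(\widehat K)$ is nilpotent. By P.~Hall's criterion \cite{Hall}, nilpotence of this quotient and of $\widehat K$ implies that of $\widehat G$.
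\end{proof}

\begin{lemma}\label{central}
Let $P$ be normal of finite index in $G$, and $H=G/P$. If $(P^\ab)_H$ is torsion-free, then $\Lie_k(G/[P,G])\cong\Lie_k(H)$ for $k\geq2$.
\end{lemma}

\begin{proof}
The map $P/[P,G]=(P^\ab)_H\to G^\ab$ is a rational isomorphism, hence injective. So the kernel of $G/[P,G]\to H$ meets $\LCS_2$ trivially.
\end{proof}

\subsection{Exponential growth}
Following Lackenby \cite{Lack}, $G$ is \emph{$p$-large} if a normal subgroup of $p$-power index surjects onto $\F_2$. A group with a $p$-large quotient is $p$-large. So is a group with a $p$-large normal subgroup of $p$-power index: intersect conjugates, and note that subgroups of finite index in $\F_2$ surject onto $\F_2$.

We use the Golod--Shafarevich theorem in the following form; see \cite{Lub} and \cite{Ershov}. Consider a pro-$p$ presentation with two generators and $r$ relators $w$, such that each $w-1$ lies in the $m$-th power of the mod $p$ augmentation ideal. If $1-2t+rt^m<0$ for some $t\in(0,1)$, then the group presented is not $p$-adic analytic.

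\begin{proposition}\label{large}
If $G$ is $p$-large, its LCS is exponential.
\end{proposition}

\begin{proof}
Let $K$ be normal of index $q$, a power of $p$, and let $\varphi\colon K\to\F_2$ be onto. Let $J_G$ and $J_K$ be the augmentation ideals over $\FF_p$. The $q$-th power of the augmentation ideal of $G/K$ is zero, so $J_G^{qm}\subseteq J_K^m\cdot\FF_p[G]$. Let $k\geq q$ and $m=\lfloor k/q\rfloor$. For $w\in\LCS_k(G)$ we have $w-1\in J_G^k$, hence $w\in K$ and $w-1\in J_K^m$.

Put $d=\dim(\Lie_k(G)\otimes\FF_p)$. Then $\LCS_k(\widehat G)$ is normally generated in $\widehat G$ by $d$ elements of $\LCS_k(G)$, hence in $\widehat K$ by $qd$ such elements. Their images under $\varphi$ are the relators of a quotient of $\widehat K/\LCS_k(\widehat G)$. This quotient is nilpotent, hence analytic. Taking $t=2/3$ gives $d\geq\frac1{3q}(3/2)^m$.
\end{proof}

\section{Strategy and first examples}

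We keep the following notation until the appendix. Let $G=\pi^{-1}(H)$ be an intermediate group, $P=\ker\pi$, and $V=P^\ab\otimes\Q$. Given a prime $p$, put
\[N=O^p(H),\qquad K=\pi^{-1}(N),\qquad \g=\Lie(K)\otimes\Z_p=\Lie(\widehat K).\]
The group $H/N$ is the largest $p$-group quotient of $H$, and $N$ has no non-trivial $p$-group quotient. In particular, \emph{if $N$ has a subgroup of index $2$, then $p$ is odd}, and we may divide by $2$ in $\g$.

\begin{lemma}\label{generation}
The morphism $\Lie(P)\otimes\Z_p\to\g$ is surjective and $N$-invariant.
\end{lemma}

\begin{proof}
In degree one its cokernel is $N^\ab\otimes\Z_p=0$. Conjugation by $K$ acts trivially on $\g$.
\end{proof}

\begin{lemma}\label{full}
Let $Y$ be a finite $H$-set. Then $O^p(H)$ has the same orbits on $Y$ as $H$, for every $p$, if and only if all the stabilisers are full.
\end{lemma}

\begin{proof}
The group $O^p(H)$ is transitive on $H/L$ exactly when $L$ surjects onto $H/O^p(H)$. A subgroup of a finite $p$-group is the whole group if it surjects onto the abelianisation, which here is the $p$-part of $H^\ab$.
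\end{proof}

\begin{proposition}\label{strategy}\leavevmode
\begin{enumerate}
\item If $\g_3=0$, then $\widehat G$ has finite rank, and it is nilpotent if and only if $\dim V_N=\dim V_H$.
\item Suppose that $\widehat G$ has finite rank for every $p$ and that $\g_3=0$ for every odd $p$. Then the LCS of $G$ stops if every $\widehat G$ is nilpotent, and it is periodic otherwise.
\item If $\g_2=0$ for every $p$, then $\Lie(G)\cong\Lie(G/[P,P])$. If moreover $P^\ab$ is a permutation module with full stabilisers, then $\Lie_k(G)\cong\Lie_k(H)$ for $k\geq2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The open subgroup $\widehat K$ is nilpotent. Apply Lemma~\ref{betti}.

(2) If $p\nmid2|H|$, then $K=G$, so $\Lie_k(G)\otimes\Z_p=0$ for $k\geq3$. Thus, for $k\geq3$, the group $\Lie_k(G)$ is finite, and it is the direct sum of the $\Lie_k(\widehat G)$ over the primes dividing $2|H|$. Each summand is eventually periodic by Theorem~\ref{periodicity}.

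(3) Since $\widehat K$ is abelian, $P\to\widehat G$ factors through $(P^\ab)_N$. So $[P,P]$ dies in every $\widehat G$. Under the second hypothesis, $(P^\ab)_N=(P^\ab)_H$ by Lemma~\ref{full}, so $[P,G]$ dies too, and Lemma~\ref{central} applies.
\end{proof}

\begin{example}\label{examples}
Here are three illustrations of the tables.

(a) For a partitioned group, $O^p(H)=H$ when $p$ is odd, and $O^2(H)$ fixes exactly the strands in blocks of size at most $2$. So the LCS of $\B_\lambda$ is exponential exactly when there are at least three such strands.

(b) For the alternating group $H\leq\Sym_4$, the four strands form a Klein set for $O^3(H)$. So the LCS of $\B_H$ is exponential, although $H$ is $2$-transitive.

(c) Let $c\geq1$, let $q\equiv-1\pmod{2^c}$ be a prime, and let $\zeta\in\FF_{q^2}^\times$ have order $2^c$. The group $H_0=\FF_{q^2}^2\rtimes\mathrm{SL}_2(\FF_{q^2})$ is perfect and $2$-transitive on $\FF_{q^2}^2$. Let $H$ be generated by $H_0$, $\mathrm{diag}(\zeta,1)$ and the Frobenius map. Then strands, pairs and ordered pairs are full, and $H/H_0$ is dihedral of class $c$. So $\ell(\B_H)=\ell(\vB_H)=\ell(\wB_H)=c+1$.
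\end{example}

\section{Classical braids and braids in genus zero}\label{s:planar}

\subsection{Basic theory}
Let $S=\Sph-E$ with $|E|=m\geq0$, and $G=\B_H(S)$. An \emph{edge} is a two-element subset $ij$ of $X\sqcup E$ not contained in $E$. Let $t_{ij}\in P^\ab$ be the class of a full twist of $i$ and $j$. These classes generate $P^\ab$, with defining relations
\begin{equation}\label{sum}
\textstyle\sum_{j\neq i}t_{ij}=0\qquad(i\in X);
\end{equation}
see \cite[\S6.5.1]{DPS}. For $m\geq1$, it follows that $P^\ab$ is the permutation module $\Z[\binom X2]\oplus\Z[X]^{m-1}$. For $m=0$ and $n\geq3$, the relations \eqref{sum} are linearly independent, so $\dim V_L=\delta(L)$ for every $L\leq\Sym_n$.

Twists in disjoint discs commute, and the full twist is central in $\PB_3$. So, in $\g$,
\begin{equation}\label{DK}
[t_{ij},t_{kl}]=0,\qquad[t_{ij},t_{ik}+t_{jk}]=0
\end{equation}
whenever the indices are distinct and the pairs are edges. Also $t_{g(e)}=t_e$ for $g\in N$, by Lemma~\ref{generation}.

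\subsection{The lower central series}

\begin{theorem}\label{planar}
Theorems~\ref{A} and~\ref{B} hold for the sphere with $m\geq0$ punctures.
\end{theorem}

The proof rests on the following description of the non-zero brackets.

\begin{lemma}\label{triangle}
Suppose that $[t_{ij},t_{ik}]\neq0$ in $\g$. Then either $N$ fixes $T=\{i,j,k\}$ pointwise, or $T$ lies in a Klein set on which $N$ acts non-trivially.
\end{lemma}

\begin{proof}
If $j,k\in E$ and $g(i)\neq i$ for some $g\in N$, then $t_{ij}=t_{g(i)j}$ commutes with $t_{ik}$. So we may assume that the three sides of $T$ are edges. By \eqref{DK}, no two of the corresponding generators commute. Hence, for $g\in N$, the image of each side meets each of the other two sides in exactly one point. That is, $g(ij)$ is either $ij$ or $kx$ with $x\notin T$, and likewise for the other sides.

If $g(T)=T$, then $g$ fixes each side, hence each point of $T$. Otherwise, since every side of $g(T)$ meets $T$, exactly one point $x$ of $g(T)$ lies outside $T$, say $x=g(k)$. Then $g(ij)=ij$ and $g(ik)=jx$, so $g$ exchanges $i$ and $j$. In particular, an element of $N$ fixing one point of $T$ fixes all three. This applies to $g^2$, so $g$ acts on $T\cup\{x\}$ as $(i\,j)(k\,x)$.

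Let $h\in N$ be another element moving $T$, with outside point $x'$. The sets $g(T)$ and $h(T)$ share at least two points, since $h^{-1}g(T)$ and $T$ do. If $x'\neq x$, this forces $h(T)=\{i,j,x'\}$. Then $h^{-1}g$ fixes $i$, hence $k$, so $x'=x$ after all. Finally, if $u\in N$ fixes $T$ pointwise, then taking $h=ug$ shows that $u(x)=x$. So $T\cup\{x\}$ is a Klein set.
\end{proof}

\begin{proposition}\label{planar-dich}
If $N$ has a Klein set, then $K$ surjects onto $\F_2$. Otherwise $\g_2=0$.
\end{proposition}

\begin{proof}
The cross-ratio is invariant under double transpositions. So a Klein set $Z$ defines a map from the configuration space $F_n(S)/N$ to the thrice-punctured sphere. It is surjective on fundamental groups, as one sees by moving a single strand of $Z$.

Suppose that there is no Klein set. If $N$ fixes no point of $X\sqcup E$, then $\g_2=0$ by Lemma~\ref{triangle}. Otherwise choose a fixed point $\infty$, taken in $E$ if $m\geq1$. By \eqref{sum}, the edges avoiding $\infty$ generate $\g$. A non-zero bracket between two of them would give three more fixed points, forming a Klein set with $\infty$.
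\end{proof}

\begin{proof}[Proof of Theorem~\ref{planar}]
Theorem~\ref{A} follows from Propositions~\ref{planar-dich}, \ref{large} and~\ref{strategy}. These also show that the LCS stops exactly when, for every $p$, the group $N$ has no Klein set and $\dim V_N=\dim V_H$. This is the stated condition for $m=0$, since $G$ is finite when $m=0$ and $n\leq2$.

Let $m\geq1$. By Lemma~\ref{full}, the condition on $V$ says that pairs are full, and that strands are full too if $m\geq2$. Assume this. A Klein set with non-trivial action carries an $N$-orbit consisting of two disjoint pairs. It would be an $H$-orbit, with a stabiliser of index $2$, which is not full. A Klein set with trivial action exists exactly when $\fix(N)\geq\max(1,4-m)$. This is equivalent to the same inequality for $H$. Indeed, for $m\geq2$ the two groups have the same orbits on $X$; for $m=1$, a permutation fixing the three sides of a triangle fixes its vertices. Proposition~\ref{strategy}(3) completes the proof.
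\end{proof}

\subsection{The Lie ring}

\begin{theorem}\label{formula}
Let $H\leq\Sym_n$, let $f=\fix(H)$, and let $v$ be the number of Klein sets for $H$ on which $H$ acts non-trivially. For every $p\nmid|H^\ab|$ and $k\geq2$,
\[\Lie_k(\B_H)\otimes\Z_p\cong\big(\Lie_k(\PB_f)\oplus\Lie_k(\F_2)^v\big)\otimes\Z_p.\]
This module is free of rank $\frac1k\sum_{d\mid k}\mu(k/d)\big(v\,2^d+\sum_{j=1}^{f-1}j^d\big)$.
\end{theorem}

\begin{proof}
Here $N=H$, and $\g$ is generated by the $t_e$ with $e\subseteq X$. Let $\mathfrak f$ be the subalgebra generated by the edges between fixed strands. These commute with all other edges by Lemma~\ref{triangle}, so $\mathfrak f$ is an ideal.

Let $Z$ be one of the $v$ Klein sets, and let $(i\,j)(k\,l)$ be induced by $H$ on $Z$. Let $\mathfrak f_Z$ be generated by $a=t_{ik}=t_{jl}$ and $b=t_{jk}=t_{il}$. An edge not contained in $Z$ is disjoint from one representative of $a$ and from one of $b$, so it commutes with both. By \eqref{DK}, $t_{ij}$ and $t_{kl}$ act on $\mathfrak f_Z$ as $-a-b$ does. So $\mathfrak f_Z$ is an ideal, and it contains all brackets of edges of $Z$.

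By Lemma~\ref{triangle}, these ideals span $\g_2$, hence $\g_k$ for all $k\geq2$. This gives a surjection from the right-hand side onto the left-hand side. A map in the other direction is given by forgetting the non-fixed strands and by the $v$ cross-ratios. Each of these $v+1$ morphisms kills the edges not contained in the corresponding set, hence all the ideals but one. The cross-ratio of $Z$ sends $a,b$ to a basis of $\F_2^\ab$. So the composite is an isomorphism, and the surjection is injective. The rank comes from Witt's formula and from the isomorphism $\Lie_k(\PB_f)\cong\bigoplus_{j<f}\Lie_k(\F_j)$ of \cite{FR}.
\end{proof}

\section{Virtual braids}

\subsection{Basic theory}
We have $G=\vB_H=\vP_n\rtimes H$. The group $P=\vP_n$ has generators $\chi_{ij}$ for $i\neq j$, whose indices are permuted by $H$. Its defining relations are $[\chi_{ij},\chi_{kl}]=1$ and $\chi_{ij}\chi_{ik}\chi_{jk}=\chi_{jk}\chi_{ik}\chi_{ij}$, for distinct indices \cite{Bard}. So $P^\ab$ is the permutation module on ordered pairs. The classes $x_{ij}\in\g$ commute when their pairs of indices are disjoint, and
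\begin{equation}\label{YB}
[x_{ij},x_{ik}]+[x_{ij},x_{jk}]+[x_{ik},x_{jk}]=0.
\end{equation}

\subsection{The lower central series}

\begin{theorem}\label{virtual}
Theorems~\ref{A} and~\ref{B} hold for $\vB_H$.
\end{theorem}

\begin{proposition}\label{v-large}
If one of \textup{(V1)--(V3)} holds, then $K$ surjects onto $\F_2$.
\end{proposition}

\begin{proof}
We need an $N$-invariant surjection from $P$ onto $\F_2=\langle u,v\rangle$. We may first forget all strands outside an $N$-stable set. For (V1), use $\vP_2\cong\F_2$.

For (V2), identify the orbit with $\Z/3$ or $\Z/4$, on which $N$ acts by translations. In the first case, send $\chi_{i,i+1}\mapsto u$ and $\chi_{i,i-1}\mapsto v$. Each side of each relation becomes a palindrome, so the relations hold. In the second case, send $\chi_{i,i\pm1}\mapsto u^{\pm1}$ and $\chi_{i,i+2}\mapsto v$.

For (V3), let $k$ be the third strand, and keep only $i$, $j$ and the orbit of $k$. For $l=g(k)$, put $w_l=u$ if $g$ fixes $i$, and $w_l=u^{-1}$ otherwise. This is well defined by hypothesis. Send
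\[\chi_{ij},\chi_{ji}\mapsto v,\qquad\chi_{il},\chi_{lj}\mapsto w_l,\qquad\chi_{li},\chi_{jl}\mapsto w_l^{-1},\]
and send the other generators to $1$.

In these last two cases, the commutation relations clearly hold. Each word $\chi_{ab}\chi_{ac}\chi_{bc}$ involving $v$ becomes $vww^{-1}$, $wvw$ or $w^{-1}wv$, with $w=u^{\pm1}$. Each of these equals its reverse.
\end{proof}

\begin{proposition}\label{v-ab}
If none of \textup{(V1)--(V3)} holds, then $\g_2=0$.
\end{proposition}

\begin{proof}
For a pair $e=ij$, let $U_e$ be the span of $x_{ij}$ and $x_{ji}$, so that $U_{g(e)}=U_e$ for $g\in N$. Call a triple $T$ \emph{flat} if $[U_e,U_{e'}]=0$ for all distinct sides $e,e'$ of $T$. For odd $p$, there are two ways to see that $T=\{i,j,k\}$ is flat.
\begin{enumerate}
\item[(i)] Some $g\in N$ exchanges $i,j$ and fixes $k$. Put $s=x_{ij}=x_{ji}$, $a=x_{ik}=x_{jk}$ and $b=x_{ki}=x_{kj}$. Then \eqref{YB} gives $2[s,a]=2[b,s]=0$ and $[a,s]+[a,b]+[s,b]=0$.
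\item[(ii)] The triple lies in a four-element set on which $N$ induces all three double transpositions. Then $x_{ij}=x_{ji}$ on every side. Subtracting the relations \eqref{YB} for $(i,j,k)$ and $(j,i,k)$ gives $2[x_{ik},x_{jk}]=0$, and likewise at the other vertices.
\end{enumerate}

Suppose that $T$ is not flat. A non-zero bracket of generators on distinct sides occurs in some relation \eqref{YB}, which then has a second non-zero term. So, after relabelling, $U_{ij}$ commutes with neither $U_{ik}$ nor $U_{jk}$. Thus every pair in the $N$-orbit of $ij$ meets both $ik$ and $jk$: it equals $ij$ or contains $k$.

This orbit is an edge-transitive graph. The vertices $i$ and $j$ have degree at most $2$, hence so does $k$. If $k$ has degree $2$, then so does $i$ or $j$, and the graph is a triangle, since a path with three edges is not edge-transitive. Three cases remain.

\case{The orbit is $\{ij\}$.} Since (V1) fails, $\{i,j\}$ is an orbit and $p$ is odd. Since (V3) fails, (i) applies.

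\case{The orbit consists of two or three sides of $T$.} Then $N$ preserves $T$ and acts non-trivially on it. Since (V2) fails, it induces a transposition. So $p$ is odd and (i) applies.

\case{The orbit is $\{ij,kl\}$ with $l\notin T$.} Then $p$ is odd, and $N$ induces on $\{i,j,k,l\}$ a subgroup of the dihedral group of order $8$ which exchanges the two pairs. This subgroup is not of order $2$, since (V3) fails, nor cyclic of order $4$, since (V2) fails. So (ii) applies.

\smallskip
Each case is contradictory, so $[U_e,U_{e'}]=0$ whenever $e\neq e'$. Finally, consider $[x_{ij},x_{ji}]$. If some $g\in N$ moves $e=ij$, it lies in $[U_e,U_{g(e)}]=0$. Otherwise $x_{ij}=x_{ji}$, since (V1) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{virtual}]
By Propositions~\ref{large} and~\ref{strategy}, the two propositions above give Theorem~\ref{A}. With Lemma~\ref{full}, they also show that the condition in Table~\ref{T1} is necessary. Assume this condition. Then $N$ and $H$ have the same orbits on ordered pairs, hence on strands, so (V1) fails. Under (V2), $H$ would preserve an oriented cycle on the given orbit. Under (V3), it would have an orbit of size $2$. Either way, $H$ would act on an orbit through a non-trivial regular cyclic group, so the stabiliser of an ordered pair in that orbit would not be full. Hence $\g_2=0$ for every $p$, and Proposition~\ref{strategy}(3) applies.
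\end{proof}

\section{Welded braids and their variants}

\subsection{Basic theory}
We recall from \cite[\S\S4.1, 5.1, 5.2]{DPS} that $G=\wB_H=P\rtimes H$. Here $P$ is the subgroup of the pure welded braid group $\wP_n$ generated by the $\chi_{ij}$ for which $(i,j)$ is an arc. These form a basis of $M=P^\ab$. An element $g\in H$ conjugates $\chi_{ij}$ to $\chi_{g(i)g(j)}^{\pm1}$, the sign being that of $g$ at the circle $j$. By McCool's presentation \cite{McCool}, $\wP_n$ is defined by the relations
\[[\chi_{ij},\chi_{kl}]=[\chi_{ik},\chi_{jk}]=[\chi_{ij},\chi_{ik}\chi_{jk}]=1,\]
for distinct indices. So the classes $x_{ij}\in\g$ satisfy
\begin{gather}
[x_{ij},x_{kl}]=0\quad\text{if $j=l$ or $\{i,j\}\cap\{k,l\}=\varnothing$},\label{w1}\\
y_{ijk}:=[x_{ij},x_{ik}]=-[x_{ij},x_{jk}]=[x_{ik},x_{kj}].\label{w2}
\end{gather}
Thus $\g_2$ is spanned by the $y_{ijk}$ and the $[x_{ij},x_{ji}]$.

\subsection{The lower central series}

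\begin{theorem}\label{welded}
Theorems~\ref{A} and~\ref{B} hold for $\wB_H$. If the LCS stops, and $I$ is the augmentation ideal of $\Z[H]$, then $\Lie_k(\wB_H)\cong I^{k-1}M/I^kM\oplus\Lie_k(H)$ for all $k\geq1$.
\end{theorem}

\begin{proposition}\label{w-large}
If \textup{(W1)} or \textup{(W2)} holds, then $K$ surjects onto $\F_2$.
\end{proposition}

\begin{proof}
Forget all other strands. For (W1), use $\wP_2\cong\F_2$. For (W2), orient the circles so that the generator exchanges $1$ and $2$ without signs and reverses $3$. Send
\[\chi_{13}\mapsto u,\quad\chi_{23}\mapsto u^{-1},\quad\chi_{12},\chi_{21}\mapsto v,\quad\chi_{32},\chi_{31}\mapsto v^{-1}.\]
This is $N$-invariant. It kills each $\chi_{ik}\chi_{jk}$, so it respects McCool's relations.
\end{proof}

A \emph{double pair} is an $N$-stable set of four circles on which $N$ acts, signs included, through a group of order $2$ fixing none of them. If there is a double pair, then $p$ is odd.

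\begin{lemma}\label{w-brackets}
Suppose that \textup{(W1)} and \textup{(W2)} fail. Then $y_{ijk}=0$ unless $\{i,j,k\}$ lies in a double pair, and all the $[x_{ij},x_{ji}]$ vanish.
\end{lemma}

\begin{proof}
Let $y_{ijk}\neq0$ and $g\in N$. By \eqref{w2}, $x_{g(i)g(j)}=\pm x_{ij}$ commutes with neither $x_{ik}$ nor $x_{jk}$. By \eqref{w1}, we have $g(j)\neq k$, and either $g\{i,j\}=\{i,j\}$ or $g(i)=k$. The same holds with $j$ and $k$ exchanged.

So the orbit of $i$ lies in $\{i,j,k\}$ and does not contain both $j$ and $k$. Say it avoids $k$. Then $N$ preserves $\{i,j\}$, and the stabiliser $N_i$ has index at most $2$ and fixes $j$ and $k$. If $N_i$ reversed the orientation of $j$ or $k$, then $N$ would have a subgroup of index $2$, and $x_{ij}$ or $x_{ik}$ would vanish. So $N_i$ preserves both orientations.

Since (W1) fails, $N_i$ has index $2$, and $p$ is odd. Being normal, $N_i$ acts trivially, signs included, on the orbits of $j$ and $k$. Let $g\notin N_i$. If $g(k)=k$, then $g$ preserves the orientation of $k$, since (W2) fails. In that case $x_{ik}=x_{jk}$, and \eqref{w2} gives $2y_{ijk}=0$, a contradiction. So $\{i,j,k,g(k)\}$ is a double pair.

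Now let $[x_{ij},x_{ji}]\neq0$. By \eqref{w1}, each $g\in N$ fixes $i$ or $j$. A group is not the union of two proper subgroups, so $N$ fixes one of them, say $i$. If it fixed $j$ too, it would preserve both orientations, as above, giving (W1). So $g(j)=k\neq j$ for some $g$, and $[x_{ij},x_{ji}]=\pm[x_{ik},x_{ji}]=\pm y_{jik}$. This is zero, since the fixed circle $i$ lies in no double pair.
\end{proof}

\begin{proposition}\label{w-nil}
If \textup{(W1)} and \textup{(W2)} fail, then $\g_3=0$.
\end{proposition}

\begin{proof}
Label and orient a double pair so that $N$ acts by $(1\,2)(3\,4)$, without signs. Put
\[s=x_{12}=x_{21},\quad s'=x_{34}=x_{43},\]
\[a=x_{13}=x_{24},\quad b=x_{23}=x_{14},\quad c=x_{31}=x_{42},\quad d=x_{32}=x_{41}.\]
Relations \eqref{w2} give
\[y:=[s,a]=[a,d]=[d,s']=[s',c]=[c,b]=[b,s].\]
The other nine brackets of these six elements vanish by \eqref{w1}. So each vertex of the hexagon $s,a,d,s',c,b$ commutes with both ends of some side, hence with $y$. Moreover $y=y_{123}=y_{214}=y_{341}=y_{432}$. A generator with at most one index in the double pair avoids one of these four triples, so it also commutes with $y$. Thus $y$ is central. By Lemma~\ref{w-brackets}, such elements span $\g_2$.
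\end{proof}

\begin{proof}[Proof of Theorem~\ref{welded}]
Theorem~\ref{A} follows from Propositions~\ref{w-large}, \ref{w-nil}, \ref{large} and~\ref{strategy}. They also show that the LCS stops exactly when, for every $p$, conditions (W1) and (W2) fail and $\dim V_N=\dim V_H$.

The dimension of $V_N$ is the number of $N$-orbits of arcs that $N$ does not reverse. So $\dim V_N=\dim V_H$ means:
\begin{itemize}
\item[$(*_p)$] an arc not reversed by $N$ is not reversed by $H$, and has the same orbit under $N$ and $H$.
\end{itemize}
An arc reversed by $O^2(H)$ is reversed by an element of $2$-power order, hence by every $O^p(H)$. With Lemma~\ref{full}, this shows that $(*_p)$ holds for all $p$ exactly when the condition on arcs in Table~\ref{T1} holds.

Assume that it does. By $(*_p)$, condition (W1) holds for $N$ exactly when it holds for $H$. Under (W2), or in a double pair, $N$ has an orbit $\{(i,j),(j,i)\}$ of arcs that it does not reverse. The stabiliser in $H$ of such an arc would be full and of index $2$, which is impossible. This proves the stopping criterion. It also shows, by Lemma~\ref{w-brackets}, that $\g_2=0$ for every $p$ when the LCS stops.

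Then Proposition~\ref{strategy}(3) gives $\Lie(G)\cong\Lie(M\rtimes H)$, and $\LCS_k(M\rtimes H)=I^{k-1}M\rtimes\LCS_k(H)$. When there are no points and $H\leq\Sym_n$, no arc is reversed and $M$ is the permutation module on ordered pairs, so the same proposition gives the remaining entry of Table~\ref{T1}.
\end{proof}

\subsection{Partitioned tripartite welded braids}

\begin{corollary}\label{tripartite}
Let $G$ be a partitioned tripartite welded braid group on $n\geq2$ strands. Its LCS stops if and only if the following hold:
\begin{itemize}
\item every block of unoriented circles has size at least $3$;
\item every block of oriented circles has size at least $4$, except at most one of size $1$;
\item if there is an oriented circle, then no block of points has size $2$.
\end{itemize}
In that case $\Lie_3(G)=0$ and $\Lie_2(G)\cong(\Z/2)^{r+st}$. Here $t$ counts the blocks of unoriented circles, $r$ counts those of size $3$, and $s$ counts the blocks of two points.
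\end{corollary}

\begin{proof}
The group $H$ has a factor $W_m$ for each block of $m$ unoriented circles, and a factor $\Sym_m$ for each other block. For $m\geq3$, the group $O^2(W_m)$ is generated by the even permutations and the even sign changes. For $m\leq2$ it is trivial. So an arc ending in an unoriented block is always reversed by $H$, and it is reversed by $O^2(H)$ exactly when $m\geq3$. An arc ending in an oriented block has full stabiliser unless one of its ends lies in a block of size $2$, or both lie in the same block of size $3$. This gives the criterion.

When the LCS stops, $\widehat G=(M_N\otimes\Z_p)\rtimes H/N$. For odd $p$ this is abelian. For $p=2$, the group $H/N$ is abelian, and $M_N$ has one summand for each $H$-orbit of arcs. This summand is a trivial module, except for the $r+st$ orbits that split into two $N$-orbits. For those it is $\FF_2[\Z/2]$, which contributes $\Z/2$ to $\Lie_2$ and nothing to $\Lie_3$.
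\end{proof}

\begin{remark}\label{correction}
It is stated in \cite[Prop.~4.42]{DPS} that the LCS of $\exwB_3$ does not stop, and this enters Theorems~4.47 and~5.11 there. The proof considers the quotient by $\sigma_1=\sigma_2=\sigma$ and $\tau_1=\tau_2=\tau$, relations which hold modulo every $\LCS_k$. The presentation given for it omits $\sigma^2\tau=\tau\sigma^2$, which comes from the welded relation $\sigma_1\sigma_2\tau_1=\tau_2\sigma_1\sigma_2$. Together with $\tau\sigma\tau=\sigma^{-1}$, this forces $\sigma^4=1$. The quotient is therefore the product of $\Z/2$ with the dihedral group of order $8$, in agreement with Corollary~\ref{tripartite}.
\end{remark}

\section{Braids on surfaces with a handle or a crosscap}

\subsection{Basic theory}
Let $S$ be a surface of finite type that does not embed in the sphere, and $G=\B_H(S)$. Let $A_{ij}$ be the usual pure braid generators, supported in a disc. We use three facts from \cite[\S6.2]{DPS}.
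\begin{itemize}
\item For any connected surface, the kernel of $\PB_n(S)\to\pi_1(S)^n$ is normally generated by the $A_{ij}$ (Goldberg's theorem).
\item For our $S$, each $A_{ij}$ is the commutator of a loop of the strand $i$ and a loop of the strand $j$. If $S$ is non-orientable, both loops can be taken through the same crosscap.
\item Forgetting all but $f$ strands gives the Fadell--Neuwirth fibration over $F_f(S)$. For our $S$, we have $\pi_2(F_f(S))=0$ unless $S=\Proj$ and $f=1$.
\end{itemize}
Thus $P^\ab=H_1(S)\otimes\Z[X]$. For $c\in H_1(S)$, let $c_i\in\g_1$ be the image of $c\otimes i$, and let $t_{ij}\in\g_2$ be the class of $A_{ij}$.

\begin{lemma}\label{surf-rel}
Let $i,j,k$ be distinct strands and $c,c'\in H_1(S)$. Then:
\begin{enumerate}
\item $[c_i,c'_j]$ is a multiple of $t_{ij}$, and $[t_{ij},c_k]=0$;
\item $[t_{ij},c_i+c_j]=0$ if $S$ is orientable, and $2t_{ij}=0$ if it is not.
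\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim, apply Goldberg's theorem to the strands $i,j$ on $S$ minus the other points. For the second, represent $c_k$ by a loop avoiding a disc that supports $A_{ij}$. For (2), shrink this disc and carry it along a loop representing $c$, returning $i$ and $j$ to their places. This gives a pure braid of class $c_i+c_j$. It conjugates $A_{ij}$ to itself if the loop preserves orientation, and to $A_{ij}^{-1}$ otherwise.
\end{proof}

\subsection{The lower central series}

\begin{theorem}\label{surfaces}
Theorems~\ref{A} and~\ref{B} hold for $\B_H(S)$. Suppose that the LCS stops, that $n\geq2$ and that $S\neq\Proj$. Then $\ell(G)=\max(2,\ell(H))$ if $S$ is non-orientable and $H$ is transitive, and $\ell(G)=\max(3,\ell(H))$ otherwise.
\end{theorem}

We prove the separate cases first and assemble them at the end of the section. Put $f=\fix(N)$. Note that $\chi(S)<0$ unless $S$ is $\Tor$, $\Moeb$, $\Kl$ or $\Proj$.

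\begin{proposition}\label{s-large}
If the condition in Table~\ref{T2} holds for $p$, then $G$ is $p$-large.
\end{proposition}

\begin{proof}
The group $K$ surjects onto $\PB_{f'}(S)$ for each $f'\leq f$, so it suffices to show that one of these groups is $p$-large.

If $\chi(S)<0$, then $S$ has a cyclic cover of degree $p$. Its Euler characteristic is at most $-2$, so its fundamental group surjects onto $\F_2$. For the torus, the difference $z_1-z_2$ induces a surjection $\PB_2(\Tor)\to\pi_1(\Tor-\{0\})\cong\F_2$.

For $\Moeb$ and $\Kl$, the orientation cover $\widetilde S$ is a cylinder or a torus. Pairs of points of $\widetilde S$ with distinct images in $S$ form a regular four-fold cover of $F_2(S)$. The difference map sends its fundamental group onto $\pi_1(\widetilde S-\{0\})\cong\F_2$.

Finally, $\PB_2(\Proj)$ has order $8$ \cite{vB}, and the kernel of $\PB_3(\Proj)\to\PB_2(\Proj)$ is $\F_2$.
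\end{proof}

\begin{proposition}\label{s-nil}
We have $\g_3=0$ in each of the following cases: $f=0$; or $S=\Tor$ and $f=1$; or $S\in\{\Moeb,\Kl,\Proj\}$ and $p$ is odd.
\end{proposition}

\begin{proof}
In the third case the $t_{ij}$ vanish and $H_1(S)\otimes\Z_p$ is cyclic, so $\g_2=0$.

In the other two, $\g_2$ is spanned by the $t_{ij}$. For the torus this follows from Goldberg's theorem. For $f=0$ it follows from Lemma~\ref{surf-rel}(1), since $[c_i,c'_i]=[c_i,c'_{g(i)}]$ for $g\in N$. It remains to see that $[t_{ij},c_i]=0$. If the orbit of $i$ is not contained in $\{i,j\}$, use Lemma~\ref{surf-rel}(1). If it equals $\{i,j\}$, then $p$ is odd and $c_i=c_j$, so Lemma~\ref{surf-rel}(2) applies. If it is $\{i\}$, then $S=\Tor$ and the orbit of $j$ leaves $\{i,j\}$, so $[t_{ij},c_i]=-[t_{ij},c_j]=0$.
\end{proof}

\subsection{The exceptional non-orientable surfaces}

\begin{proposition}\label{exceptional}
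Let $p=2$. Suppose that $S\in\{\Moeb,\Kl\}$ and $f=1$, or that $S=\Proj$ and $f\in\{1,2\}$. Then $\widehat G$ has finite rank. It is nilpotent exactly when $S=\Moeb$ and $n=1$, or $S=\Proj$ and $N$ has at most two orbits.
\end{proposition}

\begin{proof}
Let $K'$ be the kernel of $K\to\PB_f(S)$, and let $S'$ be $S$ minus $f$ points. By the Fadell--Neuwirth fibration, $K'$ is a quotient of the group $\B_N(S')$ on the $n-f$ strands moved by $N$. The two groups are equal unless $S=\Proj$ and $f=1$, and then the kernel is cyclic. Since $O^2(N)=N$, Proposition~\ref{s-nil} shows that $\widehat{K'}$ is nilpotent. As $\PB_f(S)$ is polycyclic, $\widehat G$ has finite rank.

\case{The projective plane.} Here $K'$ is normal of $2$-power index in $G$, and $b_1(G)=0$. By Lemma~\ref{betti}, $\widehat G$ is nilpotent exactly when $b_1(K')=0$. Let $r$ be the number of non-trivial orbits of $N$. If $r=0$, then $K'$ is trivial. If $f=2$, then $b_1(K')=r\,b_1(S')=2r$.

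Let $f=1$ and $r\geq1$. Then $b_1(\B_N(\Moeb))=r$, so $b_1(K')\geq r-1$. The full rotation about the fixed point is non-zero in $H_1(\B_N(\Moeb);\Q)$, since each strand goes round the boundary of $\Moeb$. Its square dies in $K'$, because $\pi_1(\mathrm{SO}(3))=\Z/2$. So $b_1(K')=r-1$. In all cases, $b_1(K')=0$ exactly when $f+r\leq2$.

\case{The Klein bottle.} The unique strand fixed by $N$ is fixed by $H$, so $G$ surjects onto $\pi_1(\Kl)$. The pro-$2$ completion of this group is not nilpotent, by Lemma~\ref{betti} applied to $\Z^2\subset\pi_1(\Kl)$.

\case{The M\"obius strip.} If $n=1$, then $G\cong\Z$. Let $n\geq2$. Again $H$ fixes a strand, say the first. Write $\Moeb=\mathbb C^*/(z\sim-1/\bar z)$. Configurations modulo $H$, together with a lift $z_1$ of the first point, form a double cover with group $G^+\subset G$. Consider the product $\prod_w(1-w/z_1)$ over all lifts $w$ of the other points. It maps this cover to $\mathbb C^*$ and sends $A_{12}$ to a generator of $\pi_1(\mathbb C^*)$. But $A_{12}$ is a commutator in $G$. So $b_1(G^+)>b_1(G)$, and Lemma~\ref{betti} applies.
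\end{proof}

\subsection{The Lie ring}

\begin{proposition}\label{s-index}
Suppose that strands are full, and that either $\fix(H)=0$, or $S=\Tor$ and $\fix(H)=1$. Then $\Lie_k(G)\cong\Lie_k(H)$ for $k\geq3$. If $S$ is non-orientable and $H$ is transitive, this holds for $k=2$ as well. In all other cases with $n\geq2$, we have $\Lie_2(G)\neq0$.
\end{proposition}

\begin{proof}
Fix $p$. The groups $N$ and $H$ have the same orbits, so $G$ acts trivially on $\g_1$, hence on $\g_2$. Since $\g_3=0$, the group $[\widehat K,\widehat G]=\LCS_2(\widehat K)$ is central in $\widehat G$. So $\widehat K$ lies in the second centre of $\widehat G$.

Let $B$ be the closure of the image of the classical group $\B_H$ in $\widehat G$. Then $\widehat G=\widehat KB$, so $\LCS_k(\widehat G)=\LCS_k(B)$ for $k\geq3$. The $A_{ij}$ map into the central subgroup $\LCS_2(\widehat K)$, so $\B_H\to B$ kills $[\PB_n,\B_H]$. By Lemma~\ref{central}, $\Lie_k(\widehat G)$ is a quotient of the finite group $\Lie_k(H)\otimes\Z_p$ for $k\geq3$. It also surjects onto that group, which proves the first claim.

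Let $S$ be non-orientable and $H$ transitive. If $c$ is the class of a crosscap, then $t_{ij}=\pm[c_i,c_j]=0$, because $c_i=c_j$. So $\g_2=0$, the group $\widehat K$ is central, and the same argument works for $k=2$.

Let $S$ be orientable and $n\geq2$. No orbit has size $2$, so $n\geq3$. The class of $A_{12}\in\LCS_2(G)$ is then non-zero even in $\Lie_2(\B_n(S))$, by \cite{BGG} or \cite[\S6.4.3]{DPS}.

Finally, let $S$ be non-orientable and let $O\neq O'$ be orbits of $H$. Filling in punctures replaces $G$ by a quotient, so we may assume that $S$ is closed. Use coefficients in $\FF_2$, and let $(\xi_r)$ be an orthonormal basis of $H^1(S)$. The diagonal class $\sum\xi_r\otimes\xi_r+\xi_1^2\otimes1+1\otimes\xi_1^2$ vanishes on $F_2(S)$.

Put $U=F_n(S)/H$. Choosing a point of the configuration with label in $O$ defines a covering $U_O\to U$ and a map $U_O\to S$. Let $u_r\in H^1(U)$ be the transfer of the pull-back of $\xi_r$, and define $u'_r$ likewise from $O'$. The fibre product $U_O\times_UU_{O'}$ maps to $F_2(S)$. Transfer commutes with the Bockstein, which is the square in degree one, so transferring the diagonal class gives
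\[\textstyle\sum_ru_ru'_r+|O'|\,u_1^2+|O|\,(u'_1)^2=0\quad\text{in }H^2(G)\subseteq H^2(U).\]
The same expression is non-zero in $H^2(G^\ab)$. To see this, pull it back along the map $\Z^2\to G^\ab$ given by $c\otimes i$ and $c\otimes j$, where $i\in O$, $j\in O'$ and $\xi_r(c)=\delta_{r1}$. By the five-term exact sequence, the kernel of $H^2(G^\ab)\to H^2(G)$ is $\mathrm{Hom}(\Lie_2(G),\FF_2)$. So $\Lie_2(G)\neq0$.
\end{proof}

\begin{remark}
For $S$ non-orientable and not closed, and blocks of size at least $3$, the group $\Lie_2(\B_\lambda(S))$ is described as free abelian in \cite[\S6.5.3]{DPS}. Its generators are classes of the $A_{ij}$, so by Lemma~\ref{surf-rel}(2) it is in fact killed by $2$. This is why we proved the last non-vanishing statement directly.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{surfaces}]
For each prime, one of Propositions~\ref{s-large}, \ref{s-nil} and~\ref{exceptional} applies. With Propositions~\ref{large} and~\ref{strategy}, this gives Theorem~\ref{A}.

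For $S=\Proj$ we have $V=0$, so $\widehat G$ is nilpotent whenever Proposition~\ref{s-nil} applies. The other two propositions then give the entry in Table~\ref{T1}.

For $S\neq\Proj$, we have $b_1(K)=b_1(S)\cdot|X/N|$ with $b_1(S)>0$. If the LCS stops, then strands are full by Lemmas~\ref{betti} and~\ref{full}, so $f=\fix(H)$ for every $p$. Propositions~\ref{s-large} and~\ref{exceptional} leave only the cases in Table~\ref{T1}. These are settled by Proposition~\ref{s-index}, apart from $\B_1(\Moeb)\cong\Z$.
\end{proof}

\begin{remark}
Theorem~\ref{B} extends to surfaces of infinite type, with the row for $m\geq3$ in the planar case and the row for all other surfaces otherwise. The conditions are sufficient, because $G$ is the direct limit of the groups attached to compact subsurfaces, and $\Lie_k$ commutes with direct limits. They are necessary, because $G$ surjects onto $\Z^X\rtimes H$, onto the non-abelian free group $\pi_1(S)$ if $\fix(H)>0$, and onto $\B_H$ if $S$ is planar.
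\end{remark}

\appendix
\section{Lower central series of analytic pro-$p$ groups}

This appendix is independent of the rest of the paper.

\begin{theorem}\label{periodicity}
Let $G$ be a pro-$p$ group of finite rank. There is $e\geq1$ such that, for all large $k$, the group $\Lie_k(G)$ is finite and isomorphic to $\Lie_{k+e}(G)$.
\end{theorem}

We first prove a linear version. Its first two steps are the analogue of the stratification in \cite[Thm.~1.1]{HKT}.

\begin{proposition}\label{linear}
Let $V$ be a finite-dimensional $\Q_p$-vector space. Let $R\subseteq\mathrm{End}(V)$ be a $\Z_p$-subalgebra which is finitely generated as a module, and let $I$ be a two-sided ideal of $R$. Let $L_0\subset V$ be a finitely generated $R$-submodule, and $L_k=I^kL_0$. Then $L_k/L_{k+1}$ is finite for large $k$, and its isomorphism type is eventually periodic.
\end{proposition}

\begin{proof}
The spans of the $L_k$ stabilise. After shifting the index and shrinking $V$, we may assume that every $L_k$ is a full lattice in $V$, so that $IV=V$.

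\case{Step 1: slopes.} Let $W$ be a composition factor of the $R\otimes\Q_p$-module $V$. If $IW=0$, its \emph{slope} is $\infty$. Suppose that $IW=W$, and fix an $R$-stable lattice $M_0\subset W$. For $x\in M_0-pM_0$, the module $Rx$ is a lattice, which is locally constant in $x$ by Nakayama's lemma. By compactness, all these lattices contain a fixed $p^aM_0$. So the $R$-stable lattices in $W$ form finitely many homothety classes.

Hence $I^eM=p^tM$ for some such lattice $M$, some $e\geq1$ and some $t\geq0$. The \emph{slope} of $W$ is $s=t/e$. The elements of $I^k$ act on $W$ with norm $O(p^{-sk})$. The semigroup generated by $p^{-t}I^e$ does not act nilpotently on $M/pM$. By Levitzki's theorem, a semigroup of nilpotent matrices is nilpotent. So, for some $j\geq1$, an element of $I^{je}$ has an eigenvalue of valuation $jt$ on $W$.

\case{Step 2: a flag.} Let $V_s$ be the set of $x\in V$ for which there is a constant $C$ with $p^{\lceil sk\rceil+C}x\in L_k$ for all $k$. It is a submodule, increasing with $s$. We claim that every composition factor $W$ of $V/V_s$ has slope greater than $s$.

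Otherwise, by Step~1, some $a\in I^e$ has an eigenvalue on $W$ of integral valuation $t\leq se$. Let $U\subseteq V$ be the primary component of $a$ for the eigenvalues of valuation $t$. Then $p^{-t}a$ is an automorphism of some full lattice $U_0$ of $U$, which we may take inside $L_0$. So $p^{jt}U_0=a^jU_0\subseteq L_{je}$ for all $j$, and $U\subseteq V_s$. Thus $a$ has no such eigenvalue on $V/V_s$, a contradiction.

Let $s_1<\dots<s_r$ be the finite slopes of the composition factors of $V$. Put $V^0=0$ and $V^i=V_{s_i}$. Then $I$ acts nilpotently on $V/V^r$, so $V^r=V$. All slopes in $V/V^{i-1}$ are at least $s_i$. Therefore $I^k$ acts on $V/V^{i-1}$ with norm $O(p^{-s_ik})$. Indeed, write a product of $k$ elements of $I$ in block triangular form along a composition series. Each term in its expansion has fewer than $\dim V$ off-diagonal factors, separated by runs of diagonal ones, and the norm is ultrametric.

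\case{Step 3: rescaling.} Write $V^i=V^{i-1}\oplus E_i$. Choose $e\geq1$ with all $es_i$ integral, and let $\theta$ act as $p^{es_i}$ on $E_i$. Consider the lattices $\theta^{-j}L_k$ with $je\leq k\leq(j+1)e$. They contain a fixed lattice, by the definition of the $V^i$. They lie in a fixed lattice, by the norm estimate. So they belong to a finite set.

Let $a_1,\dots,a_m$ span $I$ over $\Z_p$. They preserve the flag, and the $s_i$ increase strictly. So $\theta^{-j}a_h\theta^j$ converges, as $j\to\infty$, to the block diagonal part $\bar a_h$ of $a_h$. Put $j=\lfloor k/e\rfloor$ and $L'_k=\theta^{-j}L_k$. Then
\[\textstyle\theta^{-j}L_{k+1}=\sum_h(\theta^{-j}a_h\theta^j)L'_k.\]
Only finitely many lattices are involved, so $(\theta^{-j}a_h\theta^j-\bar a_h)L'_k\subseteq p\,\theta^{-j}L_{k+1}$ for large $k$. Nakayama's lemma then gives $\theta^{-j}L_{k+1}=\sum_h\bar a_hL'_k$.

So, for large $k$, the pair $(L'_k,\,k\bmod e)$ determines both the next pair and the isomorphism type of $L_k/L_{k+1}$. It takes finitely many values, so it is eventually periodic.
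\end{proof}

\begin{proof}[Proof of Theorem~\ref{periodicity}]
Let $V$ be the Lie algebra of $G$ over $\Q_p$. Let $R$ be the $\Z_p$-span of $\Ad(G)$, and $I$ the span of the $\Ad(g)-1$. The exponential identifies every small enough multiple $\Lambda$ of an $R$-stable lattice with an open normal subgroup of $G$. The product $*$ on $\Lambda$ is the Campbell--Hausdorff series, and conjugation is given by $\Ad$ \cite[Chapters~6 and~9]{DDMS}.

Since $\ad(x)=\log\Ad(\exp x)\in\Q_pI$, we may assume that $\ad(\Lambda)\subseteq p^3I$. The term of degree $m\geq2$ in $x*y$ is a combination of products of $m-1$ operators $\ad(x)$, $\ad(y)$ applied to $y$, with coefficients in $p^{-2(m-1)}\Z_p$. Hence, for $x,y\in\Lambda$,
\begin{equation}\label{BCH}
x*y=x+(1+a)y\quad\text{for some }a\in pI.
\end{equation}
Note that $1+a$ is a unit of $R$.

By \eqref{BCH}, each $R$-submodule $L\subseteq\Lambda$ is a closed normal subgroup of $G$, and $x*L=x+L$ for all $x\in\Lambda$. Conversely, let $M\subseteq\Lambda$ be a closed normal subgroup of $G$. Its $\Z_p$-span $L$ is an $R$-submodule. The two laws agree on $L/pL$, so $M$ surjects onto this group. As $pL$ consists of $p$-th powers, it lies in the Frattini subgroup of $L$. So $M=L$.

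For $x\in L$ and $g\in G$, the commutator $y=x^{-1}gxg^{-1}$ satisfies $(1+a)y=(\Ad(g)-1)x$ for some $a\in pI$, by \eqref{BCH}. So $[G,L]=IL$, and the two laws agree on $L/IL$. Finally, $\LCS_k(G)\subseteq\Lambda$ for large $k$, since $G/\Lambda$ is a finite $p$-group. From that point on the LCS has the form $I^kL_0$, and Proposition~\ref{linear} applies.
\end{proof}

\end{document}
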